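# Optimal Compliance Calendars in Cap-and-Trade Markets with Trading Frictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the design problem of a competitive cap-and-trade market with costly access, limited intermediation, and dispersed information. Throughout a broad class of stationary economies, one policy minimizes long-run social cost: spread surrender deadlines uniformly over the year, publish each cohort's filings, auction at a constant rate, and set the cap so that the mean price equals marginal damage. No other calendar, auction schedule, or trading mechanism does better. With quadratic intermediation costs, the gain is at least half of the seasonal premium paid to intermediaries. With $K\ge2$ deadlines and Poisson access, one equation gives the welfare loss within a factor of two at all friction levels, and the loss eventually falls as $1/K^2$. Equal spacing is optimal in every such economy if and only if the early-trading window is at most half the interval between deadlines.

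## 1 Introduction

A cap corrects an externality at least cost when allowances can be traded freely (Montgomery, 1972; Rubin, 1996). In actual allowance markets, firms trade rarely, intermediaries have limited capacity, and knowledge of scarcity is scattered across firms. The theory of the second best warns that the right policy may then depend on the details of every friction (Lipsey and Lancaster, 1956). This paper asks how a cap-and-trade market should be designed when all three frictions are present.

Borri, Liu, Tsyvinski, and Wu (2026), henceforth BLTW, document these frictions in the European Union Emissions Trading System (EU ETS). They model the feedback between market access and the price premium in the surrender month, and they calculate that four staggered deadlines would cut that premium by 58%. They also state the limits of the exercise. Intermediaries cannot carry inventory between trading windows. Abatement and banking are held fixed, sellers are left out, and information enters in reduced form. The comparison concerns prices and payments, so it leaves open whether staggering raises welfare and which design is best.

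We first solve the design problem in a general stochastic economy. Firms abate, bank, buy, and sell. Their access technologies may be heterogeneous and nonconvex. Intermediaries look ahead, and agents act on private signals. We prove that competitive trading under a **rolling calendar**, which assigns an equal and representative cohort to every date of the year, minimizes long-run social cost. The comparison includes all calendars, all precommitted auction schedules, and all ways of influencing behavior, including direct commands. The calendar requires no knowledge of the frictions, and the cap obeys the usual Pigouvian rule. The welfare gain has a lower bound that can be computed from seasonal averages of prices and flows.

We then study a regulator who can use only $K$ deadlines. Here we adopt the known shortfalls, Poisson access, and quadratic inventory costs of BLTW, but we let firms revise their access effort and intermediaries arbitrage across all dates. A single equation determines the welfare loss within a factor of two. It shows that the frictions are close to perfect complements: with proportional access costs, the loss is of the order of the *smaller* of the two. It also shows that the loss eventually falls as $1/K^2$, as does the premium. In BLTW the premium falls at a rate between $K^{-1/2}$ and $K^{-1}$. Finally, we find the exact condition under which equal spacing is always optimal.

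Our results connect three strands of research. The first concerns compliance timing. Holland and Moore (2008, 2013) give conditions under which abatement is invariant to compliance dates, including overlapping cycles. Hasegawa and Salant (2014) show that interim permit injections break the invariance. Stavins (1995) introduces transaction costs in a static permit market. We identify the optimal timing when trading is costly.

The second strand studies slow capital and price pressure (Grossman and Miller, 1988; Duffie, 2010; Hendershott and Menkveld, 2014). We use its model of inventory and make the timing of demand a policy choice. Admati and Pfleiderer (1988) show that liquidity traders facing strategic insiders prefer to trade together. Our agents take prices as given, so that force is absent.

The third strand studies staggering in other settings, including work hours (Henderson, 1981; Sakai, Akamatsu, and Satsukawa, 2023) and fiscal years (Fried and Sinha, 2008). The idea that staggered decisions provide a running sample of information is due to Ball and Cecchetti (1988). Our general proof combines established tools: lotteries in large economies (Prescott and Townsend, 1984), stationary supporting prices (Radner, 1973), averaging over extrinsic variation (Cass and Shell, 1983), and a weak formulation of strategies (Carmona, Delarue, and Lacker, 2016).

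## 2 Institutional Setting and Stylized Facts

During the BLTW sample, 2005–2022, every regulated firm, or operator, had to surrender allowances by the end of April. Auctions have run throughout the year since 2013. BLTW report three facts. In a typical year 37% of operators make no trade. Net purchases in April are about eighteen times their usual monthly size, and April returns are high. Operator order flow forecasts returns. These facts motivate the three frictions that we study.

## 3 The Mechanism in a Benchmark without Early Trading

Time is continuous, a year has length one, and there is no discounting. Allowances are auctioned at rate $D$. Competitive intermediaries hold inventory $I(t)$, measured relative to target, at flow cost $\kappa I^2/2$ with $\kappa>0$. They maximize $\int(Ip'-\kappa I^2/2)\,dt$, where $p$ is the price. If $M$ is the measure of operator purchases, optimality and market clearing give

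$$
p'=\kappa I,\qquad dI=D\,dt-dM. \tag{1}
$$

Prices repeat each year, so $I$ has mean zero.

Suppose that operators buy only at their deadlines and form $K$ equal, equally spaced groups. Inventory is then a sawtooth between $-D/(2K)$ and $D/(2K)$. The peak-to-trough price premium is $\kappa D/(8K^2)$, and the annual inventory cost is

$$
B_K\equiv\frac{\kappa D^2}{24K^2}. \tag{2}
$$

Staggering reduces both the position that intermediaries accumulate and the time for which they carry it. This explains the square.

In general, a new calendar also changes access, abatement, banking, and what agents know. The next section allows all of these to respond.

## 4 Dynamic Model with Three Frictions

### 4.1 Dynamic Environment

Dates are integers and a year has $n$ dates. There are finitely many types $\theta$, each a continuum of mass $f_\theta$. Some types are operators and the others are intermediaries. Shocks, signals, and actions take values in compact metric spaces. A superscript denotes a history, as in $z^t=(z_u)_{u\le t}$.

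**Information.** The aggregate shock is $z_t$, and an agent's private signal is $y_t$. For each type, $(z,y)$ has a stationary law $\mathbb P_\theta$, with a common marginal for $z$. Signals are independent across agents given $z$, and the law of large numbers holds in the cross-section. We assume that $z^t$ is what the population jointly knows, in two senses.

- **(I1)** Given $z^t$, the signals $y^t$ are independent of $z$.
- **(I2)** Public news and the cross-sectional distribution of the part of $y_t$ that an operator reports in a compliance filing together determine $z_t$.

The shock may contain news about future scarcity, and each individual signal may be very noisy.

**Actions.** An action $a_t=(a_t^1,a_t^2)$ has a morning and an afternoon component. In the morning, current signals cannot yet be pooled, so an agent can know at most $(z^{t-1},y^t)$. In the afternoon, when the market clears, it can know at most $(z^t,y^t)$. Access effort, abatement, and market orders can thus be based on private information.

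**Technology.** An agent of type $\theta$ with deadline $s\in\{0,\dots,n-1\}$ must satisfy

$$
(a_{t-1},a_t,y_t,z_t)\in\Gamma_\theta(t-s).
$$

It bears a real cost $c_t=c_\theta(t-s;a_{t-1},a_t,y_t,z_t)$ and makes a net purchase $m_t=m(a_t)$. The sets $\Gamma_\theta$ are closed, the functions $c_\theta$ and $m$ are continuous, and $t-s$ is taken modulo $n$. An operator's compliance year, verification, and free allocation therefore move with its deadline. Intermediaries' technologies do not depend on $t-s$.

No convexity is assumed. Stocks such as banked allowances and abatement capital are coordinates of the action, and the ban on borrowing is part of $\Gamma_\theta$. A fixed participation cost is a cost on a binary coordinate. Poisson access obtains when $y_t$ includes a uniform draw and trade before the deadline requires that draw to be at most $1-e^{-\lambda_{t-1}}$.

A **plan** is a joint law $Q$ of $(z,y,a)$ that has marginal $\mathbb P_\theta$, is feasible at all $t\ge1$, and respects the timing of information. The last requirement is that, for every $t$,

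$$
(a^{t-1},a_t^1)\perp(z,y)\mid(z^{t-1},y^t),
\qquad
a^t\perp(z,y)\mid(z^t,y^t). \tag{3}
$$

Every type has at least one plan for each deadline. A plan is **periodic** if it is invariant under a shift of one year.

### 4.2 Policies and Equilibrium

A **calendar** assigns a mass $f_{\theta s}$ of type $\theta$ to deadline $s$, by a lottery independent of the signals. A **supply schedule** is a bounded deterministic sequence $q_t$ whose long-run average $q$, the cap, lies in a given compact interval. The cap causes damage $\Delta(q)$, where $\Delta$ is convex and continuously differentiable. Excess allowances can be discarded. Excess demand is met by a backstop, such as carbon removal, at unit cost $\bar p$.

An **outcome** consists of a calendar, a supply schedule, and plans $Q_{\theta s}$. Aggregate net purchases, including those of intermediaries, are $M_t=\sum_{\theta,s}f_{\theta s}E_{Q_{\theta s}}[m_t\mid z]$. Social cost is

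$$
C=\Delta(q)+\liminf_{T\to\infty}\frac1T\sum_{t=1}^T
\Big\{\sum_{\theta,s}f_{\theta s}E_{Q_{\theta s}}[c_t]+\bar p\,E[(M_t-q_t)^+]\Big\}. \tag{4}
$$

Outcomes need not be stationary or satisfy any incentive constraint. They include whatever can be induced by access subsidies, transaction taxes, disclosure rules, trading protocols, or commands. Public randomization cannot lower (4), by Jensen's inequality.

The **rolling policy** with cap $q$ sets $f_{\theta s}=f_\theta/n$ and $q_t=q$. Before the market clears, it publishes the distribution of filings of the cohort due that day. That cohort is representative, so (I2) makes $z_t$ public.

An **equilibrium** of this policy consists of a stationary price $p_t=p(z_t,z_{t-1},\dots)\in[0,\bar p]$ and periodic plans. Each plan minimizes the lower long-run average of $E[c_t+p_tm_t]$ over all plans, and the market clears:

$$
p_t(M_t-q)=\bar p\,(M_t-q)^+. \tag{5}
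$$

Thus $M_t=q$ whenever $0<p_t<\bar p$. Prices and aggregate flows are functions of $z^t$, so agents who use the information in (3) already draw every possible inference from them.

### 4.3 The Optimal Policy

**Proposition 1.** *In every economy described above:*

1. *For every cap $q$, the rolling policy has an equilibrium. Every such equilibrium minimizes social cost among all outcomes with cap $q$, and no operator would gain from a different deadline.*
2. *There are a cap $q^*$ and an equilibrium of the rolling policy that minimize social cost among all outcomes. If $q^*$ is interior, then $E[p_t]=\Delta'(q^*)$.*

*Conversely, every calendar with cohorts of unequal size is strictly suboptimal in some economy, whatever the supply schedule.*

Proposition 1 separates the correction of the externality from the treatment of the frictions. The cap follows the Pigouvian rule, and one calendar serves for all access technologies, intermediation costs, and signal distributions. Given that calendar, subsidizing participation or taxing speculation cannot help. The converse shows that moving the auctions to the surrender month is not a general substitute for staggering, because a fixed auction cannot match random demand.

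The proof constructs a market-clearing price with no seasonal component. At that price all deadlines are equally costly to an operator, and all supply schedules with a given cap are equally valuable. The same price therefore bounds the cost of every competing policy.

The gain can be measured without estimating access costs. Consider any existing outcome, with prices $\hat p_t$. Suppose that a unit mass of price-taking intermediaries holds inventory $I_t$, sells $X_t=I_{t-1}-I_t$, and bears the cost $\kappa I_t^2/2+\phi X_t^2/2$. Suppose also that $E[I_t]$ and $E[\hat p_t]$ repeat each year. Let $J_t$ be $E[I_t]$ minus its annual average, and define the **seasonal premium paid** as

$$
R=\sum_{t=1}^nE[\hat p_t]\,E[X_t].
$$

**Corollary 1.** *Suppose that intermediaries optimize given their information, and that their position limits admit $I+\epsilon J$ for all $\epsilon\in[-1,\epsilon_0]$, for some $\epsilon_0>0$. Then the rolling policy with the same cap lowers annual social cost by at least $R/2$.*

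A premium is a transfer, but at least half of its seasonal part is matched by real costs that the rolling policy saves. This remains true after operators reoptimize on every margin.

Seasonal technologies, a declining cap, or discounting can make some deadlines better than others. The regulator can then leave the choice to operators.

**Proposition 2.** *Drop stationarity, let technologies depend arbitrarily on $(t,s)$ with uniformly bounded costs, and replace long-run averages by discounted sums. Fix a supply schedule, and suppose that $z_t$ is published each afternoon. If operators choose their deadlines before observing their signals, a competitive equilibrium exists. Every such equilibrium minimizes discounted social cost over all calendars and plans.*

## 5 Continuous-Time Model with Finitely Many Deadlines

### 5.1 Endogenous Access and Equilibrium

We return to Section 3 and allow early trading. There is no aggregate risk or private information in this section. There are finitely many operator types $i$, each of unit mass, with annual shortfall $d_i>0$ and access cost $\psi_i>0$. Let $D=\sum_id_i$.

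An operator can trade during a window of length $\tau\in(0,1]$ that ends at its deadline. Until it has traded, it chooses a Poisson intensity $\lambda$ at flow cost $\psi_i\lambda^2/2$. It buys $d_i$ at its first opportunity, or at the deadline if none arrives. BLTW calibrate $\tau=1$, with an intensity chosen and paid for once per cycle.

Write $x(u)^2$ for the probability of not having traded $u$ units of time into the window, so that $\lambda=-2x'/x$. A **schedule** is a nonincreasing, absolutely continuous $x:[0,\tau]\to[0,1]$ with $x(0)=1$ and $x'\in L^2$. Let $\mu_{x,s}$ be the law of the purchase date under deadline $s$. The operator's minimized cost is

$$
V_i(p;s)=\min_x\Big\{2\psi_i\int_0^\tau x'(u)^2du+d_i\int p\,d\mu_{x,s}\Big\}. \tag{6}
$$

A calendar $\mathcal C$ consists of dates $s_1,\dots,s_K$ on the circle $\mathbb R/\mathbb Z$ and shares $w_{ij}\ge0$ with $\sum_jw_{ij}=1$. Purchases are $M=\sum_{i,j}w_{ij}d_i\mu_{x_{ij},s_j}$. An equilibrium is a periodic price and schedules that satisfy (1) and solve (6).

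Lemma A.2 shows that an equilibrium exists, that its price is unique up to a constant, and that it minimizes the sum of access and inventory costs. We call this sum the **loss** $L(\mathcal C)$. A continuously rolling calendar has zero loss. Let $L_K^*$ be the infimum of the loss over calendars with at most $K$ dates. The **even calendar** $\mathcal E_K$ has $s_j=j/K$ and $w_{ij}=1/K$.

### 5.2 The Welfare Loss

Define

$$
F_K=\min_{0\le b_i\le1}\Big\{\sum_i2\psi_i(1-b_i)^2+\frac{\kappa}{24DK^2}\Big(\sum_id_ib_i^2\Big)^3\Big\}. \tag{7}
$$

**Proposition 3.** *Let $\tau=1$ and $K\ge2$. For all shortfalls, access costs, and inventory costs,*

$$
F_K\le L_K^*\le L(\mathcal E_K)\le2F_K.
$$

*The minimizer in (7) is $b_i=2\psi_i/(2\psi_i+d_i\pi)$, where $\pi$ is the unique positive solution of*

$$
\pi=\frac{\kappa}{8DK^2}\Big[\sum_id_i\Big(\frac{2\psi_i}{2\psi_i+d_i\pi}\Big)^2\Big]^2. \tag{8}
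$$

Equation (8) is the counterpart of the BLTW fixed point. Here $\pi$ is the shadow cost of deadline demand in (7). It is quadratic in that demand because intermediaries need more time to assemble a larger position. The proposition also shows that no respacing of dates or sorting of firms can save more than half of the loss under the even calendar.

The next two corollaries maintain $\tau=1$ and $K\ge2$. Let $\Psi=2\sum_i\psi_i$, the least access cost at which everyone trades early.

**Corollary 2 (Complementarity).** *If $\psi_i/d_i$ is common across operators, then*

$$
\tfrac16\min\{\Psi,B_K\}\le L_K^*\le L(\mathcal E_K)\le2\min\{\Psi,B_K\}.
$$

*For arbitrary access costs and fixed $K$, all limit points of $L_K^*$ and $L(\mathcal E_K)$ as $\kappa\to\infty$ lie in $[\Psi,\Psi\log3]$.*

The market relies on whichever adjustment is cheaper, so relieving the larger friction achieves little. When intermediation is very costly, moving from two deadlines to any fixed larger number saves at most about 9% of the loss. Operators were already avoiding the deadline, and they keep paying to do so.

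**Corollary 3 (Inverse-square law).** *The loss satisfies*

$$
B_K\Big(1-\frac{3\kappa}{16K^2}\sum_i\frac{d_i^2}{\psi_i}\Big)\le L_K^*\le L(\mathcal E_K)\le B_K.
$$

*Let $\delta_K$ be the equilibrium share of purchases made at deadlines under $\mathcal E_K$. Then $\delta_K\to1$ as $K\to\infty$, and*

$$
\delta_K^2\frac{\kappa D}{8K^2}\le\max p-\min p\le\frac{\kappa D}{8K^2}.
$$

With enough deadlines, the dampening caused by endogenous access disappears, and the leading constants do not depend on access costs.

### 5.3 When Equal Spacing Is Optimal

**Proposition 4.** *Fix $K\ge2$ and $\tau\in(0,1]$. The even calendar is optimal among calendars with at most $K$ dates, in every economy, if and only if $K\tau\le1/2$. If $K\tau>1/2$, there is an economy with three types in which an unequally spaced calendar strictly beats every equally spaced one.*

If firms can act only in the month between verification and surrender, equal spacing is exactly optimal for up to six deadlines. With longer windows, the regulator can sometimes gain by creating a longer interval of low prices and assigning responsive firms to deadlines from which they can reach it. All proofs are in the Appendix.

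## 6 Quantification and Counterfactuals

We use the BLTW calibration to indicate magnitudes. In it, delayed buyers pay a premium of about €237 million per cycle. If this is read as the seasonal premium $R$, Corollary 1 gives an annual welfare gain of at least €118 million. That amount is their absorption cost. The corollary shows that it is a lower bound on the net gain when access, abatement, banking, and information all adjust.

The model of Section 5 also gives an upper bound.

**Corollary 4.** *Under a common deadline at date $0$, for any $\tau$,*

$$
\tfrac12\int p\,(dM-D\,dt)\le L\le\tfrac12D\Big(p(0)-\int_0^1p\,dt\Big).
$$

BLTW's reported figures imply an average shortfall of about 740 million allowances and a premium of about €1.40 per allowance. Treating this premium as the excess of the deadline price over the annual mean gives an upper bound near €0.5 billion per year. Both euro amounts are illustrative, since they inherit the considerable sampling uncertainty in the April premium.

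## 7 Conclusions

Costly access, limited intermediation, and dispersed information interact in complicated ways, but in stationary competitive economies the optimal response is simple. Deadlines should roll, filings should be published promptly, and the mean price should equal marginal damage. With few deadlines, the benefit of adding more depends on which friction is cheaper to bear. With many, the remaining loss falls with the square of their number.

The results assume price taking and precommitted supply, and the general result assumes that filings aggregate information. They do not cover market power, administrative costs of additional dates, or a regulator who makes the market itself. The finite-deadline results also exclude aggregate risk.

## A Appendix

### A.1 Dynamic Model: Derivations and Proofs

We use the following case of Sion's (1958) theorem. A function on a product of two compact convex subsets of topological vector spaces has a saddle point if it is convex and continuous in the first argument, and concave and continuous in the second. Let $S$ denote the shift, $(S\omega)_t=\omega_{t+1}$.

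**Lemma A.1.** *The plans for $(\theta,s)$ form a convex set that is compact under weak convergence. On this set, $Q\mapsto E_Q[gh]$ is continuous for every continuous $g$ and every bounded measurable $h(z,y)$. The periodic plans form a nonempty compact convex subset. At a stationary price, a periodic plan attains the least long-run cost $v_\theta$, and $v_\theta$ does not depend on $s$.*

*Proof.* The path space is compact and metrizable. Fixing the marginal, and giving probability one to the closed feasibility sets, are closed convex restrictions on $Q$. A bounded measurable $h$ can be approximated in $L^1(\mathbb P_\theta)$ by continuous functions. The approximation is uniform over laws with this marginal, which gives the continuity claim.

Each condition in (3) says that

$$
E_Q\big[g\cdot(h-E_{\mathbb P_\theta}[h\mid\mathcal G])\big]=0
$$

for all continuous functions $g$ of the relevant actions and all bounded measurable $h(z,y)$, where $\mathcal G$ is the conditioning information. These restrictions are linear and continuous in $Q$. The set of plans is therefore compact and convex, and so is its $S^n$-invariant subset.

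Given a plan, average its shifts by $0,n,\dots,(N-1)n$. Each average is a plan, and each limit point as $N\to\infty$ is periodic. The functional

$$
Q\mapsto\frac1n\sum_{t=1}^nE_Q[c_t+p_tm_t]
$$

is continuous. Its value at the $N$th average is the original plan's average cost over $N$ years. Costs are bounded, so the lower limit is attained along a sequence of whole years. A limit point along that sequence is a periodic plan with the same long-run cost. Compactness now gives a periodic minimizer.

A periodic plan is feasible at all dates. Delaying all its coordinates by $s$ is thus a bijection between periodic plans for deadlines $0$ and $s$. At a stationary price this bijection preserves average cost. ∎

**Proof of Proposition 1.** *Existence.* Take periodic plans $Q=(Q_\theta)$ for deadline $0$. Give cohort $s$ of the rolling calendar these plans delayed by $s$, and let $M_t^Q$ be aggregate purchases.

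By (3), $E[m_t\mid z,y]$ depends only on $(z^t,y^t)$. By (I1), $M_t^Q$ then depends only on $z^t$. A shift by one date permutes the cohorts, so $M_t^Q=M_0^Q\circ S^t$.

Let $\mathcal P$ be the set of $z^0$-measurable random variables with values in $[0,\bar p]$. It is convex and weakly compact in $L^2$. For $p_0\in\mathcal P$, put $p_t=p_0\circ S^t$. Let $\bar c(Q)$ be aggregate expected real cost per date. For $q$ in a compact interval, possibly a single point, define

$$
\begin{aligned}
\Lambda(Q,q;p_0)&=\Delta(q)+\bar c(Q)+E[p_0(M_0^Q-q)]\\
&=\Delta(q)-qE[p_0]+\sum_\theta\frac{f_\theta}{n}\sum_{t=1}^nE_{Q_\theta}[c_t+p_tm_t].
\end{aligned}
$$

The two expressions agree because averaging over cohorts at one date equals averaging over the year for one cohort. By Lemma A.1 and Sion's theorem, $\Lambda$ has a saddle point, with $(Q,q)$ minimizing and $p_0$ maximizing.

Maximizing the first expression over $p_0$ gives (5) at date $0$, and hence at every date. Minimizing the second shows that each $Q_\theta$ is optimal among periodic plans. By Lemma A.1, it and its delays are optimal among all plans. We have an equilibrium in which, moreover, $q$ minimizes $\Delta(q)-qE[p_0]$ on the chosen interval.

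*Optimality.* Take any equilibrium of the rolling policy, with cap $q$ and price $p$. By (5), its social cost is

$$
\Delta(q)-qE[p_0]+\sum_\theta f_\theta v_\theta. \tag{A.1}
$$

Now take any outcome, with supply $q_t'$ and cap $q'$. Since $0\le p_t\le\bar p$,

$$
\bar p\,(M_t-q_t')^+\ge p_t(M_t-q_t').
$$

Also $E[p_tM_t]=\sum_{\theta,s}f_{\theta s}E_{Q_{\theta s}}[p_tm_t]$ and $E[p_t]=E[p_0]$. Substituting into (4) gives

$$
C\ge\Delta(q')-q'E[p_0]+\sum_{\theta,s}f_{\theta s}\liminf_{T\to\infty}\frac1T\sum_{t=1}^TE_{Q_{\theta s}}[c_t+p_tm_t]. \tag{A.2}
$$

Each lower limit is at least $v_\theta$, whatever the deadline. With $q'=q$, comparison with (A.1) proves part 1. Taking the saddle point over the full interval of caps proves part 2, including its first-order condition.

*Converse.* Let the cohort shares be $w_s$, with $nw_s\ne1$ for some $s$. Let $z_t=y_t$ be independent over time and uniform on $\{1,2\}$. There is a unit mass of operators, each of which must buy $nz_t$ at its deadline and cannot trade otherwise. A unit mass of intermediaries can sell $X\in[-2,2]$ at cost $3X+X^2/2$. Fix $q=3/2$ and $\bar p=6$.

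The rolling policy has an equilibrium with $X_t^*=z_t-3/2$ and $p_t=3+X_t^*$. Under the other calendar, let $X_t$ be aggregate sales. At each date $t\equiv s$, the inequalities leading from (4) to (A.1) have slack at least

$$
E\Big[\tfrac12(X_t-X_t^*)^2+\tfrac52\,|nw_sz_t-X_t-q_t|\Big].
$$

The two deviations sum to $(nw_s-1)z_t+3/2-q_t$. For any $q_t$, this has absolute value at least $|nw_s-1|/2$ with probability at least $1/2$. The slack is therefore bounded away from zero once a year, and it is nonnegative at all other dates. ∎

**Proof of Corollary 1.** Put

$$
H_J=\tfrac12\sum_{t=1}^n\big[\kappa J_t^2+\phi(J_{t-1}-J_t)^2\big].
$$

We have $\sum_{t=1}^nJ_t=0$ and $E[X_t]=J_{t-1}-J_t$. Replacing $I$ by $I+\epsilon J$ thus changes annual expected cost by $(2\epsilon+\epsilon^2)H_J$, and annual expected revenue at $\hat p$ by $\epsilon R$. This deviation is deterministic, so it is available under any information. Optimality at $\epsilon=0$ gives $R=2H_J$.

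Now value the deviation $\epsilon=-1$ at the rolling price $p$. Expected annual revenue is unchanged because $E[p_t]$ is constant, while annual cost falls by $H_J$. The intermediaries' term in (A.2) is therefore at least $v_\theta+H_J/n$. Annual social cost exceeds its rolling value by at least $H_J=R/2$. ∎

**Proof of Proposition 2.** The compactness and continuity claims for all plans in Lemma A.1 did not use stationarity. The arrays of measures $(f_{\theta s}Q_{\theta s})$ therefore form a compact convex set. Adapted price sequences with values in $[0,\bar p]$ form a compact convex set in the product of the weak $L^2$ topologies. With discount factor $\beta<1$, consider

$$
\sum_{t\ge1}\beta^t\Big\{\sum_{\theta,s}f_{\theta s}E_{Q_{\theta s}}[c_t+p_tm_t]-q_tE[p_t]\Big\}.
$$

The series converges uniformly, so it is affine and continuous in each argument and has a saddle point. Minimization means that each agent uses an optimal pair of deadline and plan. Maximization gives (5) with $q_t$ in place of $q$. This is an equilibrium.

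At any equilibrium price, the displayed expression is a lower bound on the discounted real and backstop costs of every outcome. The equilibrium minimizes that bound and attains it. Damages are fixed by the supply schedule. ∎

### A.2 Continuous-Time Model: Derivations and Proofs

Unmarked time integrals run over one year, and prices are periodic with $p'\in L^2$. For a finite measure $M$ of mass $D$, let $I^M$ be the mean-zero solution of $dI=D\,dt-dM$. Inventory cost is

$$
H(M)=\frac\kappa2\int(I^M)^2=\frac\kappa2\sum_{k\ne0}\frac{|\widehat M(k)|^2}{(2\pi k)^2},
$$

where $\widehat M(k)$ are the Fourier coefficients and $\pi$ here has its usual meaning. By dominated convergence, $H$ is continuous under weak convergence of measures. Integration by parts gives

$$
\int p\,dM-D\int p=\int p'I^M\le H(M)+\frac1{2\kappa}\int p'^2, \tag{A.3}
$$

with equality exactly when $p'=\kappa I^M$. At such a price, for any signed measure $N$ with total mass $\bar N$,

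$$
H(M+\epsilon N)=H(M)+\epsilon\Big(\int p\,dN-\bar N\int p\Big)+\epsilon^2H(N). \tag{A.4}
$$

**Lemma A.2.** *Every calendar has an equilibrium. Equilibria minimize total access and inventory cost, and their price is unique up to a constant. For every price $p$,*

$$
L(\mathcal C)\ge\sum_{i,j}w_{ij}V_i(p;s_j)-D\int p-\frac1{2\kappa}\int p'^2, \tag{A.5}
$$

*with equality at the equilibrium price.*

*Proof.* By (6) and (A.3), the right side of (A.5) is at most the total cost of any schedules. Equality holds at an equilibrium, so equilibria minimize cost. Pairing the price of one equilibrium with the schedules of another must then also give equality in (A.3). This proves uniqueness of $p'$.

For existence, take a cost-minimizing sequence. The schedules of groups with $w_{ij}>0$ have derivatives bounded in $L^2$. Along a subsequence they converge uniformly and their derivatives converge weakly. Access cost is lower semicontinuous and $H$ is continuous, so a minimizer exists. Define $p$ by $p'=\kappa I^M$.

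For any alternative schedule $\tilde x$, replace one group's schedule $x$ by

$$
x_\epsilon=\big((1-\epsilon)x^2+\epsilon\tilde x^2\big)^{1/2}.
$$

Its purchase law is affine in $\epsilon$. By Cauchy–Schwarz, $x_\epsilon'^2\le(1-\epsilon)x'^2+\epsilon\tilde x'^2$. Applying (A.4) and letting $\epsilon\downarrow0$ shows that $x$ solves (6). ∎

**Lemma A.3.** *Let $r$ be the time remaining to deadline $s$. Then $V_i(p;s)=d_iv(\tau)$, where*

$$
v'(r)=-\frac{d_i}{2\psi_i}\big[(v(r)-p(s-r))^+\big]^2,\qquad v(0)=p(s). \tag{A.6}
$$

*The unique optimal intensity is $\lambda=d_i(v-p)^+/\psi_i$.*

*Proof.* The solution stays between $\min p$ and $p(s)$, so it exists on $[0,\tau]$. The running cost in (6) is $2\psi_ix'^2-2d_ixx'p$. Adding the derivative of $d_ix(u)^2v(\tau-u)$ gives

$$
2\psi_ix'^2+2d_ixx'(v-p)+\frac{d_i^2x^2}{2\psi_i}\big[(v-p)^+\big]^2.
$$

Since $x'\le0$, this is nonnegative. It vanishes exactly when $x'=-d_ix(v-p)^+/(2\psi_i)$. Integrating over the window proves the claim. ∎

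**Proof of Proposition 3.** The objective in (7) is strictly convex. Its first-order conditions are $2\psi_i(1-b_i)=\pi d_ib_i$, with $\pi=\kappa(\sum_id_ib_i^2)^2/(8DK^2)$. They give (8), whose right side is positive and decreasing in $\pi$. Hence (8) has a unique positive root, which yields the minimizer.

*Lower bound.* Take any calendar and schedules. The measure $M$ has atoms $a_j$ at the deadlines and a density $m\ge0$ elsewhere. The total change in $I^3/3$ over a year is zero, so

$$
D\int I^2\ge\int I^2(D-m)
=\sum_j\frac{I(s_j-)^3-I(s_j+)^3}{3}
\ge\sum_j\frac{a_j^3}{12}
\ge\frac{(\sum_ja_j)^3}{12K^2}.
$$

The middle inequality uses $I(s_j-)-I(s_j+)=a_j$.

Put $b_i^2=\sum_jw_{ij}x_{ij}(1)^2$, so that $\sum_ja_j=\sum_id_ib_i^2$. Inventory cost is then at least the second term of (7). Two applications of Cauchy–Schwarz give

$$
\sum_jw_{ij}\int x_{ij}'^2\ge\sum_jw_{ij}(1-x_{ij}(1))^2\ge(1-b_i)^2.
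$$

Access cost is thus at least the first term of (7), and $L_K^*\ge F_K$.

*Upper bound.* We construct schedules under which early purchases exactly absorb the auctions whenever anyone is searching. Let $b$ minimize (7), and put

$$
e_i=1-b_i>0,\qquad\delta=\frac1D\sum_id_ib_i^2<1,\qquad A=\sum_i2\psi_ie_i^2.
$$

Then $F_K=A+B_K\delta^3$.

Under $\mathcal E_K$, each window consists of $K$ intervals between deadlines, numbered $k=0,\dots,K-1$. In every interval, let a common clock $\xi$ run from $0$ to $1$. Give type $i$ the schedule

$$
x_i=1-e_i(k+\xi)/K.
$$

At any time there is one group at each value of $k$. Aggregate early purchases per unit of clock are therefore

$$
\sum_i\frac{d_i}{K}\sum_{k=0}^{K-1}\frac{2e_i}{K}\Big(1-e_i\frac{k+\xi}{K}\Big)=\frac DK\,g(\xi),
\qquad
g(\xi)=(1-\delta)\big[1+\rho(1-2\xi)\big].
$$

Here $\rho=\sum_id_ie_i^2/[KD(1-\delta)]$. Since $e_i^2\le1-b_i^2$, we have $0<\rho\le1/K\le1/2$.

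Stop the clock for time $\delta/(2K)$ at each end of the interval, and in between let $dt=g(\xi)\,d\xi/K$. The running phase lasts $(1-\delta)/K$, as required, and purchases during it occur at rate $D$.

Inventory is then zero while the clock runs. It rises to $\delta D/(2K)$ before each deadline, drops to $-\delta D/(2K)$, and returns to zero. Its annual cost is $B_K\delta^3$. Access cost is

$$
A\int_0^1\frac{d\xi}{g(\xi)}
=\frac{A}{1-\delta}\,\frac{\operatorname{artanh}\rho}{\rho}
\le\frac{A\log3}{1-\delta}.
$$

It is also feasible for nobody to search. Hence

$$
L(\mathcal E_K)\le\min\Big\{B_K,\ \frac{A\log3}{1-\delta}+B_K\delta^3\Big\}. \tag{A.7}
$$

Write $L=L(\mathcal E_K)$. Since $\log3<1.1$, we have $A\ge(1-\delta)(L-B_K\delta^3)/1.1$. Using $B_K\ge L$,

$$
F_K\ge\frac{(1-\delta)L+(0.1+\delta)\delta^3B_K}{1.1}\ge\frac{f(\delta)}{1.1}\,L,
\qquad
f(\delta)=1-\delta+0.1\delta^3+\delta^4.
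$$

The function $f$ is convex on $[0,1]$, with $f(0.6)=0.5512$ and $f'(0.6)=-0.028$. It is therefore at least $0.5512$ on $[0,0.6]$. On $[0.6,1]$ we have $f''\ge4$, so $f\ge0.5512-0.028^2/8>0.55$. Thus $F_K\ge L/2$. ∎

**Proof of Corollary 2.** With proportional costs the $b_i$ coincide, so

$$
F_K=\min_{0\le b\le1}\{\Psi(1-b)^2+B_Kb^6\}.
$$

The choices $b=0$ and $b=1$ give $F_K\le\min\{\Psi,B_K\}$. Replacing $b^6$ by its tangent at $2/3$ and minimizing gives

$$
(1-b)^2+b^6\ge\tfrac{64}{81}-\tfrac14\big(\tfrac{64}{81}\big)^2-\tfrac{320}{729}>\tfrac16.
$$

Proposition 3 now gives the first claim.

In general $A+B_K\delta^3=F_K\le\Psi$. As $\kappa\to\infty$, this forces $\delta\to0$, hence $A\to\Psi$, and hence $B_K\delta^3\to0$. The second claim follows from $L_K^*\ge F_K$ and (A.7). ∎

**Proof of Corollary 3.** We have $\delta^3\ge1-3(1-\delta)\ge1-6\sum_id_ie_i/D$. Substituting in (7) and minimizing over each real $e_i$ gives

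$$
F_K\ge B_K-\frac{9B_K^2}{2D^2}\sum_i\frac{d_i^2}{\psi_i}.
$$

Together with (2) and (A.7), this proves the bounds on the loss. Equilibrium access cost is at most $B_K$, which tends to zero. The access-cost inequality in the proof of Proposition 3 then gives $\delta_K\to1$.

By uniqueness, the price under $\mathcal E_K$ has period $1/K$, and so does $M$. At a minimum $t_0$ of $p$, we have $I(t_0-)\le0\le I(t_0+)$. Inventory jumps only downward, so both limits are zero. Since $dI\le D\,dt$,

$$
p(t)-p(t_0)\le\kappa D(t-t_0)^2/2.
$$

Every date is within $1/(2K)$ of a minimum, which gives the upper bound on the premium.

At a deadline, inventory drops by $a=\delta_KD/K$. Either its left limit is at least $a/2$ or its right limit is at most $-a/2$. Integrate $p'=\kappa I$ over the adjacent interval of length $a/(2D)$, using $dI\le D\,dt$. The price changes by at least $\kappa a^2/(8D)$, which is the lower bound. ∎

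**Proof of Proposition 4.** Write $h=1/K$.

*Sufficiency.* Suppose $\tau\le h/2$, and let $p$ be the equilibrium price under $\mathcal E_K$, normalized so that $\min p=0$. It has period $h$, and within one period all purchases occur in $[-h/2,0]$. Integrating (1) gives

$$
p(t)=\text{constant}+\frac{\kappa}{2h}\int_{[-h/2,0]}\Big(\frac h2-\operatorname{dist}(t-u,h\mathbb Z)\Big)^2dM(u).
$$

For $t,u\in[-h/2,0]$,

$$
\operatorname{dist}(-t-u,h\mathbb Z)=\min\{|t|+|u|,\ h-|t|-|u|\}\ge|t-u|.
$$

Hence $p(-t)\le p(t)$, so $p$ vanishes at some $t_0\in[0,h/2]$.

Let $\chi$ equal $p$ on $[t_0-h,t_0]$ and zero elsewhere on the line. It is continuous and nonnegative, and it equals $p$ on the window $[-\tau,0]$. For any calendar $\mathcal C$ with dates $s_1,\dots,s_K$, define

$$
\tilde p(t)=\max_{j\le K,\ k\in\mathbb Z}\chi(t-s_j-k).
$$

On each window, $\tilde p$ is at least the translated equilibrium price. Thus $V_i(\tilde p;s_j)\ge V_i(p;0)$ for all $i$ and $j$.

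A maximum of nonnegative functions is at most their sum, and almost everywhere its derivative is that of one of them. Therefore

$$
\int\tilde p\le K\int_{\mathbb R}\chi=\int p,
\qquad
\int\tilde p'^2\le K\int_{\mathbb R}\chi'^2=\int p'^2.
$$

Applying (A.5) to $\tilde p$ gives $L(\mathcal C)\ge L(\mathcal E_K)$.

*Necessity.* Suppose $\tau>h/2$ and set $\kappa=1$. We build an economy in which two calendars tie, and add a small type that breaks the tie.

Fix a small $\alpha>0$ and put $\ell=(1-\alpha)h$. Around each deadline place the price bump

$$
\chi(t)=\tfrac12\big[(\ell/2-|t|)^+\big]^2,
$$

and set the price to zero on the flat intervals between bumps. Number the flats backward from the deadline at $0$. Under equal spacing each has length $\alpha h$; call this price $p^E$.

Form a second set of dates by moving the deadline that precedes $0$. The first two flats now have lengths $(2\alpha h,0)$ if $\tau\le3h/2$, and $(0,2\alpha h)$ if $\tau>3h/2$. Call the resulting price $p^U$.

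*Step 1: some operator strictly prefers $p^U$.* Take $d=1$, access cost $\psi_0$, and deadline $0$. The solution of (A.6) stays positive because $v'\ge-v^2/(2\psi_0)$. Its reciprocal $\zeta=1/v$ satisfies

$$
\zeta'=\frac{[(1-p\zeta)^+]^2}{2\psi_0},\qquad\zeta(0)=\frac1{\chi(0)}.
$$

Suppose first that $\tau\le3h/2$. As $\psi_0\to\infty$,

$$
\zeta(\tau)=\zeta(0)+\frac1{2\psi_0}\int_0^\tau\Big(1-\frac{p(-r)}{\chi(0)}\Big)^2dr+O(\psi_0^{-2}).
$$

For small $\alpha$, the window contains flat time $2\alpha h$ under $p^U$ and at most $3\alpha h/2$ under $p^E$. With flats deleted, the path in $r$ under $p^U$ is an initial segment of the path under $p^E$. The integrand equals one on flats and is below one inside bumps. So $\zeta(\tau)$ is strictly larger under $p^U$ when $\psi_0$ is large.

Suppose next that $\tau>3h/2$. For small $\alpha$, both flats lie in the window. A flat of length $\alpha h$ adds $\gamma=\alpha h/(2\psi_0)$ to $\zeta$. Let $T$ be the map induced by a full bump, and let $\zeta_0$ be the value after the first half bump. At the end of the second flat, the values under $p^E$ and $p^U$ are

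$$
T(\zeta_0+\gamma)+\gamma\qquad\text{and}\qquad T(\zeta_0)+2\gamma.
$$

The right side of the differential equation is nonincreasing in $\zeta$. It is strictly decreasing where $0<p\zeta<1$, which holds just after a bump begins. Hence $T(\zeta_0+\gamma)<T(\zeta_0)+\gamma$. The prices agree afterward, so the strict ordering persists.

In both cases we can fix $\psi_0$ so that the operator's minimized costs satisfy $v^U<v^E$.

*Step 2: the economy.* For small $\epsilon,\eta>0$, take three types:

$$
(d_i,\psi_i)=(1-\alpha,\ 1/\eta),\qquad(\alpha,\ \eta),\qquad(\epsilon,\ \epsilon\psi_0).
$$

Put $H_0=K\ell^3/24$. Both prices satisfy $\int p=\frac12\int p'^2=H_0$, and $(1-\alpha)\chi(0)=3H_0$.

For equally spaced dates, apply (A.5) with $p^E$. By (A.6), $V_1\to3H_0$ as $\eta\to0$. Also $V_2\ge0$ and $V_3=\epsilon v^E$. None of these values depends on the deadline. Uniformly over all shares, therefore,

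$$
\liminf_{\eta\to0}L\ge H_0+\epsilon(v^E-H_0).
$$

For the unequal dates, split type 1 equally among the deadlines and let it wait. Divide type 2 among the flats in proportion to their lengths. Assign each part to the next deadline and let it buy uniformly on its flat. For small $\alpha$, each flat lies in the corresponding window.

These two types generate inventory $(p^U)'$, at cost $H_0$. Type 2's purchase law is a weak limit of laws from admissible schedules: let $x^2$ fall linearly across the flat to a small positive number. Each such schedule has access cost $O(\eta)$.

Assign type 3 to deadline $0$, with its optimal schedule against $p^U$. By (A.4) and the continuity of $H$,

$$
\limsup_{\eta\to0}L\le H_0+\epsilon(v^U-H_0)+O(\epsilon^2).
$$

Since $v^U<v^E$, choosing first $\epsilon$ and then $\eta$ small makes the unequal calendar strictly better. ∎

**Proof of Corollary 4.** Equality in (A.3) gives $H(M)=\frac12\int p\,(dM-D\,dt)$, which is the lower bound.

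By Lemma A.3, an operator's flow access cost satisfies

$$
\tfrac12\psi_i\lambda^2=\tfrac12\lambda d_i(v-p)\le\tfrac12\lambda d_i(p(0)-p).
$$

Multiply by $x^2$, integrate, and sum over types. Total access cost is at most $\frac12\int(p(0)-p)\,dM$. Adding $H(M)$ gives the upper bound. ∎
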